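\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{$L$-series of harmonic Maass forms and a sharp converse theorem without derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that harmonic Maass forms of integral or half-integral weight $k\ne0,2$ are characterised by the functional equations of their twisted $L$-series, with no condition on the $L$-series of their derivatives. This is false in weights $0$ and $2$. For every level we also determine, up to a constant factor, how large the moduli of the twists have to be.
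\end{abstract}

\maketitle

\section{Introduction}

A typical harmonic Maass form grows exponentially at the cusps, and its Fourier coefficients are too large to be placed in a Dirichlet series. Diamantis, Lee, Raji and Rolen \cite{DLRR} overcame this by evaluating $L$-series at test functions, and they proved a converse theorem in that setting. In level $N$, their theorem asks for two functional equations for each Dirichlet character of modulus $D<N^2$ coprime to $N$. One concerns the twisted form, and the other its image under
\[
\delta_k=z\frac{\partial}{\partial x}+\frac k2\qquad(z=x+iy).
\]
The second equation is there because a harmonic function, unlike a holomorphic one, is not determined by its values on a line.

We show that the whole second family can nevertheless be dropped, and we find the true range for $D$. We describe the result here in integral weight. Let $\mathcal H_k$ be the space of series
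\begin{equation}\label{exp}
f(z)=\sum_{n\ge-n_0}a(n)e^{2\pi inz}+\sum_{n<0}b(n)\Gamma(1-k,-4\pi ny)e^{2\pi inz}
\end{equation}
with $a(n),b(n)=O(e^{C\sqrt{|n|}})$, for some $n_0$ and $C$. For a character $\chi$ modulo $D$ and $\ph\in C_c^\infty(\R_+)$, put
\begin{equation}\label{defL}
f_\chi(z)=\sum_{u\bmod D}\bar\chi(u)f\Big(\frac{z+u}D\Big),\qquad
L_f(\ph)=\int_0^\infty f(iy)\ph(y)\,dy,
\end{equation}
and $\check\ph(y)=(Ny)^{k-2}\ph(1/(Ny))$. The range of moduli is governed by
\[
B(N)=\sqrt N+\frac N{q(N)},\qquad q(N)=\min_{p\mid N}\gcd(N,p^2),
\]
where $p$ runs over primes and $q(1)=1$. For squarefree $N>1$, $q(N)$ is the least prime factor.

\begin{theorem}\label{intro1}
For each integer $k\neq0,2$ there is a constant $C_k$ with the following property. Let $\psi$ be a character modulo $N$ with $\psi(-1)=(-1)^k$, and let $f_1,f_2\in\mathcal H_k$. Suppose that
\[
L_{f_{1\chi}}(\ph)=i^k\chi(-N)\psi(D)N^{1-k/2}L_{f_{2\bar\chi}}(\check\ph)
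\]
for all $\ph\in C_c^\infty(\R_+)$ and all characters $\chi$ of modulus $D\le C_kB(N)$ coprime to $N$. Then $f_1$ is a harmonic Maass form of weight $k$ and character $\psi$ for $\Gamma_0(N)$, of at most exponential growth at the cusps, and $f_2=f_1|_kW_N$.

For no level can $C_kB(N)$ be replaced by $B(N)/4$.
\end{theorem}

Theorem \ref{main} is the version for all $k\in\frac12\Z\setminus\{0,2\}$, and \S\ref{examples} gives counterexamples in weights $0$ and $2$. The constant $C_k$ comes from a compactness argument, and we have no explicit value for it.

If the equations for $\delta_k$ are kept, then every weight is allowed and the range can be identified exactly. Let $X(N)$ be the least positive integer $X$ such that $\Gamma_0(N)$ is generated by $-I$ and its matrices with lower right entry in $[1,X]$.

\begin{theorem}\label{intro2}
In the converse theorem \cite[Theorem 5.1]{DLRR}, with $\psi$ of the parity required by the weight, the range $D<N^2$ can be replaced by $D\le X$ if and only if $X\ge X(N)$. We have $X(N)\asymp B(N)$ with absolute constants. For all large $N$,
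\[
X(N)\le N/2+2,
\]
with equality exactly when $N\equiv2\pmod4$.
\end{theorem}

Both proofs use a graph whose vertices are the cusps equivalent to $\infty$ or to $0$. Each vertex carries a harmonic function, and the functional equations say that the functions at the two ends of an edge agree on the geodesic between them (\S\ref{prel}). In \S\ref{gens} we decide when the graph is connected. In \S\ref{rigid} we prove that harmonic functions which agree along a sufficiently dense finite net of geodesics are identical.

\section{Context and previous work}

The closest result to Theorem \ref{intro1} is \cite[Theorem 5.1]{DLRR}, whose setting we adopt. The converse theorem of Shankhadhar and Singh \cite{SS}, for harmonic Maass forms of polynomial growth, also assumes two functional equations for each twist. Drewitt and Pimm \cite{DP} treat real-analytic modular forms by adding a variable to the $L$-series, so that the functional equations see the whole half-plane. Vector-valued versions of the theory are due to Lim and Raji \cite{LR}. We know of no earlier theorem in which the values on the lines $\Re z=u/D$ suffice for series \eqref{exp} with two unrelated sequences of coefficients. Like \cite[Theorem 5.1]{DLRR}, we use imprimitive as well as primitive characters. We assume no Euler product, so our question differs from that of twistless converse theorems \cite{CF,BLZ}.

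The bound $N^2$ in \cite{DLRR} comes from Razar's generators of $\Gamma_0(N)$ \cite{Ra}. For holomorphic forms of prime power level, Khoai \cite{Kh} reduced the range to $D<N$. Steiner \cite{St2} showed that $\Gamma_0(N)$ is generated by matrices of norm $O_\eps(N^{1+\eps})$. This gives $X(N)\ll_\eps N^{1+\eps}$, which is the best general bound we know of. For prime $N$, the special polygons of Doan, Kim, Lang and Tan \cite{DKLT} give $X(N)\ll\sqrt N$. In the other direction, Steiner \cite{St1} proved that moduli up to $\sqrt{(N-24)/3}$ do not suffice in Weil's theorem for prime level and even weight at least $16$. Theorem \ref{intro2} covers all levels, and shows that $\sqrt N$ is the wrong order for most of them.

Our lower bound $X(N)\gg\sqrt N$ is a count of generators, as in \cite{St1}. Our upper bound starts from a combination of Diophantine approximation with Jacobsthal's function which also appears in \cite[\S3]{St2}. The use of complexification and Volterra equations to reflect solutions of an elliptic equation, in \S\ref{refl}, is classical; see Lewy \cite{Le}.

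\section{Harmonic Maass forms and their $L$-series}\label{prel}

Fix $k\in\frac12\Z$, a level $N$ and a character $\psi$ modulo $N$, and write $\Gamma=\Gamma_0(N)$. If $k\in\Z$ we assume $\psi(-1)=(-1)^k$. If $k\notin\Z$ we assume $4\mid N$ and $\psi(-1)=1$. For the other parity there are no non-zero forms.

Powers are principal, $W_Nz=-1/(Nz)$, and $\epsilon_d$ is $1$ or $i$ according as $d\equiv1$ or $3\pmod 4$. For $\gamma=\sm *&*\\c&d\esm\in\Gamma$ we put
\begin{align*}
f|_k\gamma&=(cz+d)^{-k}f(\gamma z),& f|_kW_N&=(\sqrt Nz)^{-k}f(W_Nz)&&(k\in\Z),\\
f|_k\gamma&=\Big(\frac cd\Big)\epsilon_d^{2k}(cz+d)^{-k}f(\gamma z),& f|_kW_N&=(-i\sqrt Nz)^{-k}f(W_Nz)&&(k\notin\Z).
\end{align*}
Then $f\|\gamma=\bar\psi(d)f|_k\gamma$ is an action of $\Gamma/\{\pm I\}$. We call $f$ \emph{$k$-harmonic} if $y^k\,\partial f/\partial\bar z$ is antiholomorphic; this is the equation $\Delta_kf=0$. As in \cite{DLRR}, $H_k'(N,\psi)$ is the space of $k$-harmonic functions that are invariant under $\|$ and have at most linear exponential growth at each cusp.

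For a series \eqref{exp}, the bound on the coefficients is equivalent to
\begin{equation}\label{growth}
f(z)\ll e^{C'(y+1/y)}\quad\text{for some }C'.
\end{equation}
One direction follows by summation, and the other by computing the $n$-th coefficient at height $|n|^{-1/2}$. For an invariant function, \eqref{growth} is equivalent to the growth condition at the cusps, since $\Im\gamma z\le\max(y,1/y)$ for $\gamma\in\SL_2(\Z)$.

In \cite{DLRR}, the $L$-series of $f_\chi$ and of $\delta_kf_\chi$ are defined as sums of Laplace transforms. By \cite[Lemma 4.4]{DLRR} they equal the integrals \eqref{defL}. For $\gcd(D,N)=1$ put
\[
(\omega_D,\theta_D)=\begin{cases}\big(i^k\psi(D),\ 1\big)&\text{if }k\in\Z,\\[2pt]
\big(\psi(D)\big(\frac ND\big)\epsilon_D^{-2k},\ \big(\frac\cdot D\big)\big)&\text{if }k\notin\Z,\end{cases}
\qquad\chi^*=\bar\chi\theta_D.
\]
For $f_1,f_2\in\mathcal H_k$, the two hypotheses of \cite[Theorem 5.1]{DLRR} are that
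\begin{align}
L_{f_{1\chi}}(\ph)&=\omega_D\chi(-N)N^{1-k/2}L_{f_{2\chi^*}}(\check\ph),\tag{$F_D$}\\
L_{\delta_kf_{1\chi}}(\ph)&=-\omega_D\chi(-N)N^{1-k/2}L_{\delta_kf_{2\chi^*}}(\check\ph),\tag{$F_D'$}
\end{align}
each for all $\chi$ modulo $D$ and all $\ph\in C_c^\infty(\R_+)$. Moduli are always understood to be coprime to $N$.

We call the points of $\Gamma\infty$ \emph{vertices of type $1$}, and those of $\Gamma0$ \emph{vertices of type $2$}. When $N=1$ we take two disjoint copies of $\Gamma\infty$. An \emph{edge} is a pair $(v,w)$ of distinct points, of types $1$ and $2$. Every edge is $\Gamma$-equivalent to some $(\infty,u/D)$ with $\gcd(uN,D)=1$. The positive integer $D$ is determined by the edge and is called its \emph{modulus}.

Put $g_\infty=f_1$, and define $g_0$ by $g_0|_kW_N=f_2$. As $f_1$ and $f_2$ have period $1$, $g_\infty$ is fixed by $T=\sm1&1\\0&1\esm$ and $g_0$ by $T'=\sm1&0\\N&1\esm$. Hence
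\[
g_{\gamma\infty}=g_\infty\|\gamma^{-1},\qquad g_{\gamma0}=g_0\|\gamma^{-1}\qquad(\gamma\in\Gamma)
\]
attaches a well-defined $k$-harmonic function to each vertex. The next lemma recasts the first part of the proof of \cite[Theorem 5.1]{DLRR}.

\begin{lemma}\label{edges}
\textup{(a)} $(F_D)$ holds if and only if $g_v=g_w$ on the geodesic from $v$ to $w$, for every edge $(v,w)$ of modulus $D$.

\textup{(b)} $(F_D)$ and $(F_D')$ both hold if and only if $g_v=g_w$ on $\HH$, for every such edge.

\textup{(c)} If all the $g_v$ are equal, then $f_1\in H_k'(N,\psi)$ and $f_2=f_1|_kW_N$.
\end{lemma}

\begin{proof}
It is enough to consider the edges $(\infty,u/D)$. Take $\gamma=\sm *&u\\Nc&D\esm\in\Gamma$, and put $z'=(W_Nz+c)/D$. Then $(z+u)/D=\gamma W_Nz'$ and $NcW_Nz'+D=-1/(Nzz')$. Since $g_{u/D}\|\gamma=g_0$, we obtain
\begin{equation}\label{gud}
g_{u/D}\Big(\frac{z+u}D\Big)=\omega_D\theta_D(c)(-i\sqrt Nz)^{-k}f_2\Big(\frac{W_Nz+c}D\Big).
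\end{equation}
As $Ncu\equiv-1\pmod D$, it follows that
\[
U_\chi(z):=\sum_{u\bmod D}\bar\chi(u)\,(g_\infty-g_{u/D})\Big(\frac{z+u}D\Big)
=f_{1\chi}(z)-\frac{\omega_D\chi(-N)}{(-i\sqrt Nz)^{k}}f_{2\chi^*}(W_Nz).
\]
On the imaginary axis we have $\delta_k\big[(-iz)^{-k}f(W_Nz)\big]=-(-iz)^{-k}(\delta_kf)(W_Nz)$. After the substitution $y\mapsto1/(Ny)$, therefore, $(F_D)$ says that $U_\chi(iy)=0$ for all $\chi$ and $y$, and $(F_D')$ says that $(\delta_kU_\chi)(iy)=0$. Orthogonality of characters gives (a).

It also shows that the two conditions together mean that each $U=g_\infty-g_{u/D}$ vanishes with its gradient on $\Re z=u/D$. In that case the antiholomorphic function $y^k\partial U/\partial\bar z$ is zero, so $U$ is holomorphic and hence zero. This proves (b). Part (c) follows from \eqref{growth}.
\end{proof}

\section{Generators of $\Gamma_0(N)$}\label{gens}

For $X\ge1$, let $\Gamma_X$ be the group generated by $-I$ and the matrices of $\Gamma$ with lower right entry in $[1,X]$. It contains $T$ and $T'$. Let $\mathcal G_X$ be the graph formed by all vertices and the edges of modulus at most $X$.

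\begin{lemma}\label{conn}
We have $\Gamma_X=\Gamma$ if and only if $\mathcal G_X$ is connected.
\end{lemma}

\begin{proof}
For each generator $\gamma$ of $\Gamma_X$, both $0$ and $\gamma0$ are adjacent to $\infty$. So $\Gamma_X$ preserves the component of $\infty$ and $0$. Conversely, the neighbours of $\infty$ lie in $\Gamma_X0$, and those of $0$ lie in $\Gamma_X\infty$. That component is therefore $\Gamma_X\infty\cup\Gamma_X0$. The lemma follows because $\Gamma_X$ contains the stabilisers of $\infty$ and $0$ in $\Gamma$.
\end{proof}

Write $q=q(N)$. Let $J$ be the least integer such that any $J$ consecutive integers include one coprime to $N$. If $N$ has $\nu$ distinct prime factors, inclusion and exclusion gives $J\le4^\nu=N^{o(1)}$. When $\nu\ge3$ we have $q\le N^{1/3}$, and otherwise $J$ is bounded. Hence
\begin{equation}\label{JB}
J^3\sqrt N\ll B(N).
\end{equation}

\begin{theorem}\label{XN}
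For every $N$,
\[
\max\big(N/q,\ \sqrt{N/6}\big)\le X(N)\le N/q+2J^2\sqrt N .
\]
If $q=p$ is prime and $N\ge2J^4p^3$, then $X(N)=N/p+p$.
\end{theorem}

This implies the assertions about $X(N)$ in Theorem \ref{intro2}, because $q=2$ exactly when $N\equiv2\pmod4$.

We use the following coordinates. For $v=(a,c)$ and $w=(d,b)$ in $\Z^2$ put $\pr vw=ad-Nbc$, and let $[\cdot,\cdot]$ be the determinant on $\Z^2$. Then
\begin{equation}\label{pl}
\pr vw\pr{v'}{w'}=\pr v{w'}\pr{v'}w-N[v,v'][w,w'].
\end{equation}
Call a vector \emph{admissible} if its first coordinate is coprime to $N$. Admissible $v$ and $w$ represent the vertices $a/(Nc)$ and $b/d$, of types $1$ and $2$. The edge between them has modulus at most $|\pr vw|$, with equality if $v$ and $w$ are primitive. The Chinese remainder theorem gives:
\begin{itemize}
\item[$(*)$] If no prime factor of $N$ divides the first coordinates of both $e$ and $e'$, then any $J$ consecutive integers $j$ include one with $e+je'$ admissible.
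\end{itemize}

\begin{proof}[Proof of Theorem \ref{XN}]
Since $X(1)=1$, we assume $N>1$.

\emph{Lower bounds.} The group $\Gamma/\{\pm I\}$ is a free product of cyclic groups, and its Euler characteristic is at most $-N/6$. So it has at least $1+N/6$ factors, and by Grushko's theorem it needs that many generators. For integral $X$, the group $\Gamma_X/\{\pm I\}$ is generated by $T$, $T'$ and one matrix for each reduced fraction $u/D\in(0,1)$ with $D\le X$ coprime to $N$. This makes at most $2+X(X-1)/2\le1+X^2$ generators. Thus $X(N)\ge\sqrt{N/6}$.

Let $q=\gcd(N,p^2)$, and solve $p^2d_0-Nb_0=q$ with $p\nmid b_0$. The last condition is automatic if $q=p$, and if $q=p^2$ we may take $b_0=1$. The vectors $v_0=(p,1)$ and $w_0=(pd_0,b_0)$ are primitive and not admissible, and $\pr{v_0}{w_0}=q$. Label a vertex $v$ of type $1$ by the sign of $\pr v{w_0}[v_0,v]$, and a vertex $w$ of type $2$ by the sign of $\pr{v_0}w[w_0,w]$. Both $+1$ and $-1$ occur, since the vertices of each type are dense in $\R$.

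The determinants $[v_0,v]$ and $[w_0,w]$ are non-zero, because no multiple of $v_0$ or $w_0$ is admissible. If the labels of $v$ and $w$ differ, then \eqref{pl} gives
\[
q|\pr vw|=|\pr{v_0}w\pr v{w_0}|+N|[v_0,v][w_0,w]|\ge|\pr{v_0}w\pr v{w_0}|+N.
\]
A connected graph contains such an edge, so $X(N)\ge N/q$. If $q=p<N$, then $\pr{v_0}w$ and $\pr v{w_0}$ are multiples of $p$. They are coprime to $N/p$, and hence non-zero. In that case $X(N)\ge N/p+p$.

\emph{Upper bounds.} Take an edge of modulus $D\ge2J^2\sqrt N$, represented by primitive vectors with $\pr vw=D$. Call it \emph{reducible} if there are admissible $v',w'$ such that $\pr v{w'}$, $\pr{v'}{w'}$ and $\pr{v'}w$ are all less than $D$ in absolute value. If every edge of modulus greater than $X$ is reducible, then $\mathcal G_X$ is connected, by induction on the modulus.

We claim that one of the following holds.
\begin{itemize}
\item[(R)] There is an admissible $w'$ with $|\pr v{w'}|\le3D/4$ and $|[w,w']|\le J^2$.
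\item[(S)] There is a non-admissible $w_0$ with $[w,w_0]=\pm1$ and $0<\pr v{w_0}<D/(2J)$.
\end{itemize}
By Minkowski's theorem there is a primitive $w_0$ with $0\le\pr v{w_0}<D/(2J)$ and $n:=|[w,w_0]|\le2J$. Here $n\ne0$, since $w_0\neq\pm w$. Also $\pr v{w_0}\ne0$, since otherwise $w_0=\pm(Nc,a)$ and $n=D$. If $n=1$, then (R) or (S) holds according as $w_0$ is admissible or not. If $n\ge2$, use $(*)$ to find an admissible $w'$ with $[w_0,w']=1$ and $|[w,w']|\le Jn/2$. From $[w,w_0]w'=[w,w']w_0-w$ we get $|\pr v{w'}|\le D/4+D/n$, so (R) holds. This proves the claim.

In case (S), choose $1\le j\le J$ so that $w'=w-jw_0$ is admissible. Then $0<\pr v{w'}<D$ and $|[w,w']|\le J$. Define $v'$ in the same way, exchanging the roles of $v$ and $w$. If (R) holds on at least one side, then \eqref{pl} gives $D|\pr{v'}{w'}|<3D^2/4+NJ^4\le D^2$, and the edge is reducible.

Suppose now that the edge is not reducible. Then (S) holds on both sides, with $w'=w-jw_0$ and $v'=v-lv_0$. Put
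\[
\alpha=\pr v{w_0},\quad\beta=\pr{v_0}w,\quad m=\pr{v_0}{w_0},\quad\sigma=-[v,v_0][w,w_0]=\pm1.
\]
By \eqref{pl},
\[
Dm=\alpha\beta+\sigma N,\qquad D\pr{v'}{w'}=(D-j\alpha)(D-l\beta)+\sigma Njl.
\]
If $\sigma=-1$, the last expression lies in $(-D^2,D^2)$. So $\sigma=1$, and $m$ and $\pr{v'}{w'}$ are positive. The first coordinates of $v_0$ and $w_0$ are divisible by prime factors $p_1$ and $p_2$ of $N$. Thus $\gcd(N,p_1p_2)$ divides $m$, and so $m\ge q$.

Since $\pr{v'}{w'}=D-j\alpha-l\beta+jlm\ge D$, we have $jlm\ge2\sqrt{jl\alpha\beta}$, whence $\sqrt{\alpha\beta}\le Jm/2$. Together with $\sqrt{\alpha\beta}<D/(2J)$, this gives $\alpha\beta\le Dm/4$, and so $Dm\le4N/3$. Therefore
\begin{equation}\label{irr}
D=\frac{N+\alpha\beta}m\le\frac Nm+\frac{J^2m}4\le\frac Nm+\frac{J^2N}{3D}\le\frac Nq+\frac{\sqrt N}6 .
\end{equation}
This proves the general upper bound.

Finally, let $q=p$ and $N\ge2J^4p^3$, so that $N/p\ge2J^2\sqrt N$. Suppose that an edge with $D>N/p+p$ is not reducible. If $m\ge p+1$, then \eqref{irr} gives $D\le N/(p+1)+J^2p/3\le N/p$. Hence $m=p$. The first coordinates of $v_0$ and $w_0$ are then coprime to $N/p$, so they are divisible by $p$, and so are $\alpha$ and $\beta$. Put
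\[
v''=v-(1+\alpha/p)v_0,\qquad w''=w-(1+\beta/p)w_0 .
\]
The first coordinates of these vectors are not divisible by $p$. They are coprime to $N/p$ because $\pr{v''}{w_0}=\pr{v_0}{w''}=-p$. So both vectors are admissible. By \eqref{pl},
\[
p\pr v{w''}=N-p\alpha,\qquad p\pr{v''}{w''}=N+p^2,\qquad p\pr{v''}w=N-p\beta .
\]
All three are less than $pD=N+\alpha\beta$ in absolute value, a contradiction.
\end{proof}

We also need to surround each edge by a dense net of edges of comparable modulus. Let $\DD$ be the unit disc. A subset of $\partial\DD$ is \emph{$\eps$-dense} if every point of $\partial\DD$ is within $\eps$ of it.

\begin{lemma}\label{dense}
Let $0<\eps<1$, and let $(v,w)$ be an edge of modulus $D$. There are finite sets $V_1\ni v$ and $V_2\ni w$ of vertices of types $1$ and $2$, and a M\"obius map $\HH\to\DD$ which makes both sets $\eps$-dense, such that every edge between $V_1$ and $V_2$ has modulus $O_\eps(D+J^3\sqrt N)$.
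\end{lemma}

\begin{proof}
Send $(a,c)$ to $(a,Nc)/\sqrt N$ and $(d,b)$ to $(b,d)$. This gives two lattices of covolume $1$ in $\R^2$. A vertex is the ratio of the coordinates of its vector, and $\pr\cdot\cdot$ becomes $\sqrt N$ times the determinant. Put $Y=\max(1,D/\sqrt N)$. After applying one element of $\SL_2(\R)$ to both lattices, we may assume that the primitive vectors representing $v$ and $w$ both have length $\sqrt Y$. It suffices to find, in each lattice, admissible vectors of length $O_\eps(\sqrt Y+J^{3/2})$ whose directions are $O(\eps)$-dense.

Let $e_1$ be a shortest non-zero vector, of length $\mu$, and complete it to a basis $e_1,e_2$. Then $\mu^2<2$. Also $\mu\ge Y^{-1/2}$, because the lattice has a primitive vector of length $\sqrt Y\geq1$. Let $n$ be the least integer coprime to $N$ with $n\ge J\mu^2/\eps$. The line $ne_2+\R e_1$ is at distance $n/\mu$ from the origin. By $(*)$, consecutive admissible vectors on it are at most $J\mu\le\eps n/\mu$ apart. So those of length at most $n/(\eps\mu)$ have $O(\eps)$-dense directions.

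If $J\mu^2\le\eps$, then $n=1$ and $n/\mu\le\sqrt Y$. Otherwise $1/\mu<\sqrt{J/\eps}$ and $n\le3J/\eps$. In both cases the lengths are as required.
\end{proof}

\section{Harmonic functions that agree along geodesics}\label{rigid}

If $\phi\colon\DD\to\HH$ is a M\"obius map, then $f\mapsto(\phi')^{k/2}f\circ\phi$ identifies the $k$-harmonic functions on $\HH$ with the functions $F$ on $\DD$ for which $(1-|z|^2)^k\partial F/\partial\bar z$ is antiholomorphic. We call these $k$-harmonic too.

An \emph{$\eps$-dense system} consists of two finite $\eps$-dense sets $V_1,V_2\subset\partial\DD$, whose elements are the vertices of types $1$ and $2$, and a $k$-harmonic function $g_v$ for each $v\in V_1\sqcup V_2$. We require that $g_v=g_w$ on the geodesic from $v$ to $w$ whenever $v\in V_1$ and $w\in V_2$ are distinct points. No growth condition is imposed.

\begin{theorem}\label{rigidity}
Let $k\in\frac12\Z\setminus\{0,2\}$. There is $\eps_k>0$ such that, in every $\eps_k$-dense system, all the functions $g_v$ are equal.
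\end{theorem}

We first treat the limiting case, in which every boundary point is a vertex. We then prove an estimate which allows passage to that limit. All constants in this section may depend on $k$.

\subsection{Continuous families}

\begin{proposition}\label{cont}
Let $k\ne0,2$. Let $(g_v)$ and $(h_w)$ be families of $k$-harmonic functions on $\HH$, depending continuously in $C^\infty(\HH)$ on $v,w\in\R\cup\{\infty\}$. If $g_v=h_w$ on the geodesic from $v$ to $w$ for all $v\ne w$, then all these functions are equal.
\end{proposition}

\begin{proof}
Let $H,E,F$ be the standard basis of $\mathfrak{sl}_2(\R)$, acting by right differentiation on the metaplectic cover of $\SL_2(\R)$. Put $\kappa=E-F$, $S=E+F$, $\lambda=k(k-2)$, and
\[
\Omega=H^2-2H+4EF=H^2+2H+4FE=H^2+S^2-\kappa^2 .
\]
The lift $\tilde f(\sigma)=j(\sigma,i)^{-k}f(\sigma i)$ of a $k$-harmonic function satisfies $\kappa\tilde f=ik\tilde f$ and $\Omega\tilde f=\lambda\tilde f$. It is therefore annihilated by
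\begin{align*}
A_1&=H^2-2H+4E(E-ik)-\lambda=\Omega-\lambda+4E(\kappa-ik),\\
A_2&=H^2+2H+4F(F+ik)-\lambda=\Omega-\lambda-4F(\kappa-ik).
\end{align*}
The point $\sigma i$ lies on the geodesic from $\sigma\infty$ to $\sigma0$, so we can define a continuous function
\[
\Phi(\sigma)=\tilde g_{\sigma\infty}(\sigma)=\tilde h_{\sigma0}(\sigma).
\]
The flows of $H$ and $E$ do not move $\sigma\infty$. So the first formula shows that all derivatives of $\Phi$ along $H$ and $E$ are continuous, and that $A_1\Phi=0$. The second formula gives $A_2\Phi=0$ in the same way. Both equations thus hold in the sense of distributions.

Put $\Psi=(\kappa-ik)\Phi$. Subtracting the two equations gives $S\Psi=0$, and the first then reads $(\Omega-\lambda)\Phi=-2\kappa\Psi$. Applying $\kappa-ik$, we get $(H^2+\kappa^2-2ik\kappa-\lambda)\Psi=0$. With $U_\pm=H\mp\kappa$, this is
\[
\tfrac12U_+^2\Psi+ikU_+\Psi-\lambda\Psi-ikU_-\Psi+\tfrac12U_-^2\Psi=0 .
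\]
Since $[S,U_\pm]=\pm2U_\pm$, the five terms lie in the eigenspaces of $S$ for $4,2,0,-2,-4$. Each term therefore vanishes, and $\lambda\ne0$ gives $\Psi=0$.

Thus $\Phi$ has weight $k$ under rotations, which says that $g_v(z)$ does not depend on $v$. The geodesics ending at $w$ cover $\HH$, so $h_w$ is the same function.
\end{proof}

\subsection{Reflections}\label{refl}

Every $k$-harmonic function on $\DD$ can be written uniquely as
\begin{equation}\label{PG}
F(z)=P(z)+\int_0^{\bar z}G(\tau)(1-z\tau)^{-k}\,d\tau
\end{equation}
with $P,G$ holomorphic on $\DD$. Put $F^+(z)=P'(z)$, $F^-(z)=G(\bar z)$, $\ell(z)=1-|z|^2$, and
\[
|F|_z=\max_\pm|F^\pm(z)|,\qquad\|F\|_\eta=\sup_{\ell(z)\ge\eta}|F|_z .
\]
Let $r$ be the reflection in a geodesic. The map $r^*(z)=\overline{rz}$ is holomorphic. We write $|r'|$ for $|(r^*)'|$, so that $\ell(rz)=|r'(z)|\ell(z)$.

Suppose that $F$ vanishes on the geodesic. On replacing $\bar z$ by $r^*(z)$ in \eqref{PG}, we get a holomorphic function which vanishes there, and hence everywhere. Differentiating it gives
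\begin{equation}\label{law}
F^+(z)=m_r^+(z)F^-(rz)-k\int_0^{r^*(z)}\frac{\tau G(\tau)\,d\tau}{(1-z\tau)^{k+1}},\qquad
m_r^+(z)=\frac{-(r^*)'(z)}{(1-zr^*(z))^{k}} .
\end{equation}
We also set $m_r^-(z)=1/m_r^+(rz)$.

Now let $r_1,r_2,r_3$ be the reflections in the geodesics from a boundary point $v$ to boundary points $u_1,u_2,u_3$, with indices read modulo $3$. In the coordinate $Z=i(v+z)/(v-z)\in\HH$, the point $u_j$ becomes a real number $a_j$, and $r_j$ becomes $Z\mapsto2a_j-\bar Z$. Hence the points $z_0=z$, $z_j=r_jz_{j-1}$ satisfy $z_6=z_0$. We call them the \emph{hexagon} of $z$. Put
\[
\Lambda^\pm(z)=m_{r_1}^\pm(z_0)\,m_{r_2}^\mp(z_1)\,m_{r_3}^\pm(z_2)\,m_{r_1}^\mp(z_3)\,m_{r_2}^\pm(z_4)\,m_{r_3}^\mp(z_5).
\]

\begin{lemma}\label{hol}
Let $k\ne0$ and $a\in\R$, and let $\mathcal Z$ be a compact subset of $\HH\cup\R$ not containing $a$. For every sufficiently small $h>0$ there is $c>0$ such that $|\Lambda^\pm-1|\ge c$ whenever $Z\in\mathcal Z\cap\HH$ and $(a_1,a_2,a_3)$ is within $c$ of $(a-h,a,a+h)$.
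\end{lemma}

\begin{proof}
For points $z,z'$ with coordinates $Z,Z'$ we have
\[
1-z\overline{z'}=\frac{Z-\overline{Z'}}{2i}\,(1-z\bar v)(1-\overline{z'}v).
\]
Also $-(r_j^*)'(z)$ is the quotient of $dZ/dz$ at $z$ by the conjugate of $dZ/dz$ at $r_jz$. Therefore
\[
m^+_{r_j}(z)=\alpha(z)\beta(r_jz)\big(-i(Z-a_j)\big)^{-k}
\]
with non-vanishing functions $\alpha,\beta$ that do not depend on $j$. These cancel in $\Lambda^\pm$. We find that $\Lambda^-=1/\overline{\Lambda^+}$ and
\[
\Lambda^+=\left(\frac{(Z_2-a_2)(Z_4-a_1)(Z-a_3)}{(Z-a_1)(Z_2-a_3)(Z_4-a_2)}\right)^k,
\qquad
\begin{aligned}Z_2&=Z+2(a_2-a_1),\\ Z_4&=Z+2(a_2-a_3).\end{aligned}
\]
The branch is the continuous one which equals $1$ when $a_1=a_2=a_3$. For $(a_1,a_2,a_3)=(a-h,a,a+h)$ and $\xi=h/(Z-a)$, this becomes
\[
\Lambda^+=\left(\frac{(1+2\xi)(1-\xi)^2}{(1-2\xi)(1+\xi)^2}\right)^k=1+4k\xi^3+O(|\xi|^5).
\]
For small $h$ it differs from $1$ throughout $\mathcal Z$. The lemma follows by continuity.
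\end{proof}

A piecewise smooth path $z\colon[0,1]\to\DD$ is \emph{$c$-tame} for $r$ if $\ell(z(0))\ge c$ and, for all $s,s'$,
\[
|dz/ds|\le1/c,\qquad c\le|r'(z(s))|\le1/c,\qquad|1-z(s)r^*(z(s'))|\ge c.
\]

\begin{lemma}\label{volt}
The following estimates hold with constants depending only on $c$ and $k$.

\textup{(a)} Let $F$ vanish on the geodesic of $r$, let $z(s)$ be $c$-tame for $r$, and suppose that $z(s)$ and $rz(s)$ start in $\{\ell\ge\eta\}$. Then
\[
|F|_{z(1)}\ll\|F\|_\eta+\sup_s|F|_{rz(s)}.
\]

\textup{(b)} Let $F_j$ vanish on the geodesic of $r_j$ for $j=1,2,3$, and let $z_n(s)$ be the hexagon of a path $z(s)$. Suppose that each $z_{n-1}(s)$ is $c$-tame for $r_n$ and starts in $\{\ell\ge\eta\}$, and that $|\Lambda^\pm(z(s))-1|\ge c$. Then
\[
|F_1|_{z(1)}\ll\max_j\|F_j\|_\eta+\sup_{j,n,s}|F_j-F_1|_{z_n(s)}.
\]
\end{lemma}

\begin{proof}
In (a) we have $|m_r^\pm(z(s))|\asymp1$. Apply \eqref{law} at $z(s)$, integrating first along the segment from $0$ to $r^*(z(0))$ and then along the path $r^*(z(s'))$. Do the same with $z(s)$ and $rz(s)$ exchanged. For both signs this gives
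\begin{multline}\label{vol}
F^\pm(z(s))=m_r^\pm(z(s))F^\mp(rz(s))\\
+O\Big(\|F\|_\eta+\int_0^s\big(|F^\pm(z(s'))|+|F^\mp(rz(s'))|\big)\,ds'\Big).
\end{multline}
Gronwall's inequality now gives (a).

For (b), let $b$ be the right-hand side of the claimed estimate, and fix a sign. Put $\phi_n(s)=F_1^\pm(z_n(s))$ for even $n$ and $\phi_n(s)=F_1^\mp(z_n(s))$ for odd $n$. Let
\[
I(s)=b+\int_0^s\sum_{n=1}^6|\phi_n(s')|\,ds' .
\]
Apply \eqref{vol} to $F_n$, $r_n$ and $z_{n-1}$, and then replace $F_n$ by $F_1$ at the cost of $O(b)$. We get $\phi_{n-1}=m_n\phi_n+O(I)$, where $m_n$ is the $n$-th factor of $\Lambda^\pm$. Going round the hexagon gives $(1-\Lambda^\pm)\phi_0=O(I)$. Hence every $\phi_n$ is $O(I)$, and Gronwall's inequality gives $\phi_0(1)\ll b$.
\end{proof}

\subsection{An a priori estimate}

Given a system, put $\rho_z(v,v')=|g_v-g_{v'}|_z$. For each $z$ this is a pseudometric on the vertices. Define
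\begin{align*}
K(\eta)&=\sup\{\rho_z(v,v'):\ell(z)\ge\eta\},\\
M(\eta)&=\sup\{\rho_z(v,v'):\ell(z)\ge\eta,\ |z-v|\ge\tfrac12,\ |z-v'|\ge\tfrac12\}.
\end{align*}
Both are finite and non-increasing in $\eta>0$, and both are $0$ for $\eta>1$.

\begin{proposition}\label{apriori}
Let $k\ne0$. There is $\eta_0\in(0,\frac12]$ with the following property. For each $\eta>0$ there are positive $C(\eta)$ and $\eps(\eta)$ such that $K(\eta)\le C(\eta)K(\eta_0)$ in every $\eps(\eta)$-dense system.
\end{proposition}

\begin{proof}
Consider triples $(t;p,p')$ of points of $\partial\DD$, with a type assigned to each of $p$ and $p'$. Say that such a triple has \emph{gain $A$} if there are neighbourhoods of $t,p,p'$ and constants $C,\eta_1,\eps_1>0$ such that, in every $\eps_1$-dense system,
\[
\rho_z(v,v')\le C\big(M(A\ell(z))+K(\eta_1)\big)
\]
whenever $z,v,v'$ lie in the respective neighbourhoods and $v,v'$ have the assigned types. If $(t;p,p')$ and $(t;p',p'')$ have gain $A$, then so does $(t;p,p'')$, because a sufficiently dense system has a vertex of the required type near $p'$.

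In Steps 1 and 2, the path $z(s)$ is the radial segment that ends at $z$ and starts at a small fixed value of $\ell$. For $z$ near $t$, it stays as close to $t$ as we wish and satisfies $\ell(z(s))\ge\ell(z)$.

\smallskip\noindent\emph{Step 1. Let $0<|\theta|\le\frac12$. Then $(t;te^{i\theta},te^{-i\theta})$ with opposite types, and $(t;te^{i\theta},te^{i\theta})$ with equal types, have gain $8$.}

The reflection in the geodesic joining $te^{\pm i\theta}$ sends $t$ to $-t$, and its derivative at $t$ has absolute value $\cot^2(\theta/2)>8$. Let $v,v',z$ be near $te^{i\theta},te^{-i\theta},t$, and let $r$ be the reflection in the geodesic from $v$ to $v'$. Then $z(s)$ is tame for $r$, with a fixed constant. Moreover $\ell(rz(s))\ge8\ell(z)$, and $rz(s)$ is at distance more than $\frac12$ from $v$ and $v'$. Lemma \ref{volt}(a), applied to $g_v-g_{v'}$, gives the first assertion. The second follows by transitivity.

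\smallskip\noindent\emph{Step 2. There is $\theta_0\in(0,\frac12]$ such that $(t;p,p')$ with opposite types has gain $2$ whenever $|p-t|\ge\frac12$ and $p'=te^{\pm i\theta_0}$.}

Let $r$ be the reflection in the geodesic from $p$ to $p'$, and put $t'=rt$. Then $t'\ne t,p'$. As $\theta_0\to0$ we have $t'\to t$ and $|r'(t)|\to1$, uniformly in $p$ and $t$. Fix $\theta_0$ so that $|r'(t)|>\frac12$ and the angle between $t'$ and $p'$ is at most $\frac12$. By Step 1, both $(t;p',p')$ and $(t';p',p')$ have gain $8$.

Let $a$ be the coordinate of $p'$ with respect to $p$, and fix a small $h>0$. Let $v$ be a vertex near $p$. In a sufficiently dense system we can choose vertices $u_1,u_2,u_3$ of the opposite type whose coordinates with respect to $v$ are as close as we wish to $a-h,a,a+h$. When $h$ is small, each $r_j$ is close to $r$. So, for $z$ near $t$, the hexagon of $z(s)$ has its even points near $t$ and its odd points near $t'$, and $\ell(z_n(s))\ge\ell(z)/4$.

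We take $h$ small enough that these points and the $u_j$ lie in the neighbourhoods supplied by Step 1, and that Lemma \ref{hol} applies near $t$. The six paths are tame with a fixed constant, since $t\ne t'$. Lemma \ref{volt}(b), with $F_j=g_v-g_{u_j}$, now gives
\[
\rho_z(v,u_1)\ll K(\eta_1)+\sup_{j,n,s}\rho_{z_n(s)}(u_j,u_1)\ll K(\eta_1)+M(2\ell(z))
\]
for some fixed $\eta_1>0$. By Step 1 again, $u_1$ may be replaced by any vertex of its type near $p'$.

\smallskip\noindent\emph{Step 3. The bound for $M$.}

Give $te^{i\theta_0}$ type $1$ and $te^{-i\theta_0}$ type $2$. Step 1 links these two points, and Step 2 links to one of them each point at distance at least $\frac12$ from $t$. So every triple $(t;p,p')$ with $|p-t|,|p'-t|\ge\frac12$ has gain $2$, whatever the types.

These triples form a compact set, so finitely many of the associated neighbourhoods cover it. They also cover all the $(z;v,v')$ in the definition of $M$ for which $\ell(z)$ is small enough. Hence there are $C$, $\eps_0$ and $\eta_0\le\frac12$ such that
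\[
M(\eta)\le C\big(M(2\eta)+K(\eta_0)\big)\qquad(\eta>0)
\]
in every $\eps_0$-dense system. By iteration, $M(\eta)\ll_\eta K(\eta_0)$.

\smallskip\noindent\emph{Step 4. The bound for $K$.}

Let $\ell(z)\ge\eta$, and let $v$ be a vertex with $|z-v|<\frac12$. The coordinate of $z$ with respect to $v$ satisfies $|Z+i|=2/|v-z|>4$. Join $3i$ to $Z$ by a path in $\HH\cap\{|Z|\ge3\}$. We can do this inside a compact set, and with a bound on the speed, that depend only on $\eta$.

Fix a small $h$. If the system is dense enough in terms of $\eta$, there are vertices $u_1,u_2,u_3$ of the type opposite to $v$ with coordinates so close to $-h,0,h$ that Lemma \ref{hol} applies along the path. The hexagon of the path starts in $\{\ell\ge\frac12\}$ and stays in $\{\ell\ge\eta'\}$, where $\eta'>0$ depends only on $\eta$. In particular its six paths are tame, with a constant depending only on $\eta$. Their points have $|Z_n|\ge2$, so $|z_n+v|=2|Z_n|/|Z_n+i|\ge\frac43$, whereas the $u_j$ are close to $-v$. Lemma \ref{volt}(b) and Step 3 give
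\[
\rho_z(v,u_1)\ll_\eta K(\tfrac12)+M(\eta')\ll_\eta K(\eta_0).
\]
Thus every vertex is within $\rho_z$-distance $O_\eta(K(\eta_0))$ of a vertex $u$ with $|z-u|\ge\frac12$. The proposition follows from Step 3 and the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
Suppose that there are $\eps_n$-dense systems $(g_v^{(n)})$ with $\eps_n\to0$, in none of which the functions are all equal. For large $n$, any two vertices are joined by a chain of at most three geodesics, each of which has ends of opposite types and meets $\{|z|\le\frac12\}$.

If $K(\eta_0)=0$, then all differences $g_v^{(n)}-g_{v'}^{(n)}$ are constant, and the chains show that they vanish. So we may scale each system to have $K(\eta_0)=1$. We also subtract one of its functions from all of them. By Proposition \ref{apriori}, the functions $P'$ and $G$ attached to the $g^{(n)}_v$ by \eqref{PG} are bounded on each compact set, uniformly in $v$ and $n$. The chains then bound $P(0)$. By Montel's theorem, the $g_v^{(n)}$ form a relatively compact set for locally uniform convergence of $(P,G)$. This convergence implies convergence in $C^\infty(\DD)$.

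Fix a countable dense set $W\subset\partial\DD$. For each $w\in W$ choose vertices $w_n\to w$ of type $2$. After passing to a subsequence, $g_{w_n}^{(n)}$ converges to some $h_w$ for every $w\in W$. Let $v\in\partial\DD$, and let $v_n\to v$ be vertices of type $1$. Every limit point of $g^{(n)}_{v_n}$ agrees with $h_w$ on the geodesic from $v$ to $w$, for all $w\in W\setminus\{v\}$. These geodesics are dense in $\DD$. Hence $g_{v_n}^{(n)}$ converges to a function $g_v$ that depends only on $v$.

Exchanging the types, we get limits $h_w$ for all $w\in\partial\DD$, and $g_v=h_w$ on the geodesic from $v$ to $w$ whenever $v\neq w$. The same argument with limit points shows that $g_v$ and $h_w$ are continuous in $v$ and $w$. By Proposition \ref{cont}, they are all equal.

Now choose vertices $v_n,v_n'$ with $\|g_{v_n}^{(n)}-g_{v_n'}^{(n)}\|_{\eta_0}=1$. Along a subsequence they converge and have constant types. The two functions then have the same limit, a contradiction.
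\end{proof}

\section{The converse theorem}

We return to the notation and the assumptions on $k,N,\psi$ of \S\ref{prel}.

\begin{theorem}\label{main}
For each $k\in\frac12\Z\setminus\{0,2\}$ there is a constant $C_k$ such that, for all $N$ and $\psi$ and all $f_1,f_2\in\mathcal H_k$, the following are equivalent.
\begin{enumerate}
\item[(i)] $f_1\in H_k'(N,\psi)$ and $f_2=f_1|_kW_N$.
\item[(ii)] $(F_D)$ holds for every $D\le C_kB(N)$ coprime to $N$.
\end{enumerate}
For each $N$ and $\psi$, the equivalence fails if $C_kB(N)$ is replaced by $B(N)/4$.
\end{theorem}

\begin{proof}
If (i) holds, then all the $g_v$ equal $f_1$, and (ii) follows from Lemma \ref{edges}.

Assume (ii), and let $(v,w)$ be an edge of modulus at most $X(N)$. Take $V_1$ and $V_2$ from Lemma \ref{dense}, with $\eps=\min(\eps_k,\frac12)$. By Theorem \ref{XN} and \eqref{JB}, the edges between these sets have modulus $O_k(B(N))$. Let $C_k$ be the implied constant. By Lemma \ref{edges}(a), the functions attached to $V_1$ and $V_2$, transported to $\DD$, form an $\eps_k$-dense system. Theorem \ref{rigidity} gives $g_v=g_w$. Since $\mathcal G_{X(N)}$ is connected, all the $g_v$ are equal, and Lemma \ref{edges}(c) gives (i).

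By Theorem \ref{XN}, $X(N)\ge B(N)/(1+\sqrt6)>B(N)/4$. So the last assertion follows from the next theorem.
\end{proof}

\subsection{Alternative converse theorem for all weights}

Together with Theorem \ref{XN}, the following statement completes the proof of Theorem \ref{intro2}.

\begin{theorem}\label{alt}
Let $k\in\frac12\Z$ and $f_1,f_2\in\mathcal H_k$. If $(F_D)$ and $(F_D')$ hold for all $D\le X(N)$ coprime to $N$, then $f_1\in H_k'(N,\psi)$ and $f_2=f_1|_kW_N$.

If $X<X(N)$, there are holomorphic $f_1,f_2\in\mathcal H_k$ which satisfy $(F_D)$ and $(F_D')$ for all $D\le X$ coprime to $N$, but with $f_1\notin H_k'(N,\psi)$.
\end{theorem}

\begin{proof}
The first part follows from Lemmas \ref{edges} and \ref{conn}.

For the second we may assume $X\ge1$, as otherwise there is no condition. The group $\Gamma_X\neq\Gamma$ contains the stabiliser $\Gamma_\infty$ of $\infty$. Put
\[
\mathcal E(z)=\sum_{\sm *&*\\c&d\esm\in\Gamma_\infty\backslash\Gamma_X}(cz+d)^{-12}.
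\]
This has weight $12$ for $\Gamma_X$ and tends to $1$ as $y\to\infty$. For $\gamma\in\Gamma\setminus\Gamma_X$, the series $\mathcal E|_{12}\gamma$ has no term with $c=0$, so it tends to $0$. Thus $\mathcal E$ is not invariant under $\Gamma$.

For large $n$ there is a non-zero holomorphic modular form $f_0$ of weight $k+12n$ and character $\psi$ for $\Gamma$, for instance the Eisenstein series at $\infty$. Let $\Delta$ be the discriminant function, and put
\[
f_1=f_0\,\mathcal E/\Delta^{n+1},\qquad f_2=f_1|_kW_N.
\]
Under $\|$, the function $f_1$ is fixed by $\Gamma_X$ but not by $\Gamma$. Since $T,T'\in\Gamma_X$, both functions have period $1$. Both satisfy \eqref{growth}, because $f_0/\Delta^{n+1}$ is weakly holomorphic and $\mathcal E$ is a subseries of the Eisenstein series of level $1$. So they lie in $\mathcal H_k$. Finally $g_{u/D}=f_1=g_\infty$ for $D\le X$, and Lemma \ref{edges}(b) gives the functional equations.
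\end{proof}

\subsection{Examples in weights $0$ and $2$}\label{examples}

\begin{proposition}
\textup{(a)} If $k=0$, then, for any $N$ and $\psi$, no finite set of the conditions $(F_D)$ implies statement \textup{(i)} of Theorem \ref{main}.

\textup{(b)} If $k=2$, $N$ is composite and $\psi$ is trivial, then all the conditions $(F_D)$ together do not imply it.
\end{proposition}

\begin{proof}
(a) Let $Q$ be a positive common multiple of the moduli. Take $f_2=0$ and
\[
f_1(z)=e^{2\pi iQz}-e^{-2\pi iQ\bar z}=2ie^{-2\pi Qy}\sin(2\pi Qx).
\]
Then $f_1\in\mathcal H_0$ is non-zero and vanishes on each of the lines $\Re z=u/D$. Both sides of $(F_D)$ are zero, but $f_2\ne f_1|_0W_N$.

(b) The curve $X_0(N)$ has a cusp other than $\infty$ and $0$. By Riemann--Roch there is a modular function $R$ with poles only at that cusp, and with $R(\infty)=1$ and $R(0)=-1$. The operator $\xi_2F=2iy^2\overline{\partial F/\partial\bar z}$ maps $H_2'(N,1)$ onto the space of weakly holomorphic modular functions for $\Gamma$; see \cite[Theorem 3.7]{BF} and \cite[Theorem 5.10]{BFOR}. Choose $F$ with $\xi_2F=R$.

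We have $\xi_2(1/y)=-1$ and $\xi_2(F|_2W_N)=R\circ W_N$. So the images under $\xi_2$ of
\[
f_1=F+1/y,\qquad f_2=F|_2W_N-1/y
\]
vanish at $\infty$. With \eqref{growth}, this shows that $f_1,f_2\in\mathcal H_2$.

The functions $g_v$ are defined for any pair of periodic functions, and they depend linearly on the pair. For the pair $(F,F|_2W_N)$ they all equal $F$. For the pair $(1/y,-1/y)$, formula \eqref{gud} gives
\[
g_{u/D}\Big(\frac{iy+u}D\Big)=-\frac1{Ny^2}\cdot(-NDy)=\frac Dy=g_\infty\Big(\frac{iy+u}D\Big).
\]
By Lemma \ref{edges}(a), the pair $(f_1,f_2)$ satisfies every $(F_D)$. But $f_1$ is not modular, since $1/y$ is not.
\end{proof}

\end{document}
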